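\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\CL}{\mathrm{Cube}_L}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Measuring Mass via Cubes under H\"older Falloff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao expressed the mass of an asymptotically flat $3$-manifold on a large coordinate cube in two ways:
by mean curvature and dihedral angle, and by the angle defect of slicing curves.
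We determine, in every dimension, the weighted H\"older classes of metrics in which these formulae hold.
The first needs no bound on any derivative of the metric. It holds exactly when the H\"older exponent
exceeds $\frac12$, and it holds for most cubes exactly when the exponent exceeds $\frac13$.
The second holds exactly when the exponent is $1$, and for most cubes exactly when it exceeds $\frac12$.
These thresholds are sharp even for metrics of nonnegative scalar curvature.
\end{abstract}

\maketitle

\section{Motivation and mass formulae}

In \cite{Miao19}, Miao found that the mass of an asymptotically flat $3$-manifold $(M,g)$ can be read
from the faces and the edges $\cE$ of the coordinate cube $\CL=[-L,L]^3$:
\be\label{eq-Miao}
\m(g)=\lim_{L\to\infty}\frac1{8\pi}\left(-\int_{\p\CL}H\,d\sigma+\int_{\cE}\Big(\alpha-\frac\pi2\Big)\,d\mu\right).
\ee
Here $H$ is the mean curvature and $\alpha$ is the dihedral angle, the two boundary quantities in Gromov's
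comparison theory for scalar curvature \cite{Gromov14}. A second formula in \cite{Miao19} gives $\m(g)$ as
an integral of the Gauss--Bonnet angle defects of the coordinate slices of the cube.
Miao and Piubello \cite{MP} extended \eqref{eq-Miao} to all dimensions $n\ge3$ and to polyhedra with controlled
faces, edges and angles. Both papers assume that the scalar curvature $R$ is integrable and that
$h_{ij}=g_{ij}-\delta_{ij}$ satisfies
\be\label{eq-classical}
|h|+|x|\,|\p h|+|x|^2|\p^2h|=O(|x|^{-\tau}),\qquad \tau>\tfrac{n-2}2 .
\ee
The proofs start from the ADM integral and discard terms of size $|h|\,|\p h|$.

Gromov's theory was designed to treat scalar curvature without derivatives of the metric, and the mass too can now be
defined without them. Burkhardt-Guim \cite{BG} and Mazurowski and Yao \cite{MY} introduced masses for metrics with
nonnegative scalar curvature and only $C^0$ falloff. Benatti and Fogagnolo \cite{BF} related the latter to the
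isoperimetric mass. For metrics with $\p h\in L^2$, see Lundgren and Meco \cite{LM} and LeFloch \cite{LeFloch}.
These ADM-type masses are averages over annuli, while \eqref{eq-Miao} uses a single hypersurface.
In this note we find how much of \eqref{eq-classical} the two geometric formulae need.

Given $0<\gamma\le1$, we write $f\in C^\gamma_{-\tau}$ if, for all large $|x|$ and $|z-x|\le\frac12|x|$,
\be\label{eq-Holder}
|f(x)|\le C|x|^{-\tau},\qquad |f(x)-f(z)|\le C|x|^{-\tau-\gamma}|x-z|^\gamma .
\ee
A smooth Riemannian manifold $(M^n,g)$ has \emph{$C^\gamma_{-\tau}$ falloff} if the complement of a compact set
has a chart $\{x^i\}$, onto the exterior of a ball in $\R^n$, in which $h\in C^\gamma_{-\tau}$.
Let $c_n=(n-1)|S^{n-1}|$. Fix a radial $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ near $0$,
and let $\chi_r(x)=\chi(x/r)$. The mass is
\be\label{eq-mass}
\m(g)=\frac1{2c_n}\lim_{r\to\infty}\int\big(h_{ij}\,\p_i\p_j\chi_r-h_{ii}\,\p_j\p_j\chi_r\big)\,dx .
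\ee
After one integration by parts, this integral is an average of the ADM integrals over coordinate spheres.
So \eqref{eq-mass} is the ADM mass whenever the latter exists. For $n=3$ it is the expression used in \cite{MY}.

By a \emph{polyhedron} we mean a compact domain $P\subset\R^n$, with $0$ in its interior, whose boundary consists of
finitely many flat polyhedral faces, exactly two of which meet along each $(n-2)$-dimensional edge. It need not be convex.
Let $r_P=\min_{\p P}|x|$. Let $H$ be the mean curvature of the faces for the outward normal, $\alpha\in(0,2\pi)$
the interior dihedral angle, and $d\sigma$, $d\mu$ the measures on the faces and on the union $\cE$ of the edges.
A subscript $0$ refers to the Euclidean metric $g_0$. Set
\begin{align*}
\cM(P)&=\frac1{c_n}\left(-\int_{\p P}H\,d\sigma+\int_{\cE}(\alpha-\alpha_0)\,d\mu\right),\\
W(P)&=\int_{\p P}|x|^{-2\tau-1}d\sigma_0+\int_{\cE}|\pi-\alpha_0|\,|x|^{-2\tau}d\mu_0 ,
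\end{align*}
and write $\cM(L)=\cM(\CL)$, where $\CL=[-L,L]^n$.
For $i<j$ and $t\in(-L,L)^{n-2}$, consider the $2$-plane on which the coordinates other than $x^i,x^j$ equal $t$.
It meets $\p\CL$ in a square $C^{(ij)}_t$. Let $\kappa^{(ij)}$ be the geodesic curvature of this square in that plane,
and $\beta^{(ij)}_t$ the sum of its turning angles, both for the metric induced by $g$. Set
\[
\cD(L)=\frac1{c_n}\sum_{i<j}\int_{(-L,L)^{n-2}}\Big(2\pi-\beta^{(ij)}_t-\int_{C^{(ij)}_t}\kappa^{(ij)}ds\Big)\,dt .
\]
For $n=3$, $\cM(L)$ and $\cD(L)$ are the two expressions in \cite{Miao19}.
We say that a limit holds \emph{for most $L$} if it holds as $L\to\infty$ outside a set $\mathcal Z\subset[1,\infty)$
of finite logarithmic measure $\int_{\mathcal Z}dL/L$.

\vspace{.3cm}

\noindent{\bf Mass Formulae under H\"older Falloff.}
{\it Let $(M^n,g)$, $n\ge3$, have $C^\gamma_{-\tau}$ falloff with $0<\gamma\le1$ and $\frac{n-2}2<\tau\le n-2$.
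Suppose the negative part of $R$ is integrable. Then the limit \eqref{eq-mass} exists in $(-\infty,+\infty]$ and
does not depend on $\chi$. Moreover:
\begin{itemize}
\item[(a)] If $\gamma>\frac12$, then $\cM(L)\to\m(g)$ as $L\to\infty$. More generally, $\cM(P_j)\to\m(g)$ for any
polyhedra with $r_{P_j}\to\infty$ and $W(P_j)\to0$.
\item[(b)] If $\gamma>\frac13$, then $\cM(L)\to\m(g)$ for most $L$.
\item[(c)] If $\gamma=1$, then $\cD(L)\to\m(g)$ as $L\to\infty$.
\item[(d)] If $\gamma>\frac12$, then $\cD(L)\to\m(g)$ for most $L$.
\end{itemize}}

\vspace{.2cm}

None of these ranges can be enlarged.

\vspace{.2cm}

\noindent{\bf Sharpness of the Exponents.}
{\it Let $n\ge3$. For each of {\rm(A)--(D)} there is a complete smooth metric on $\R^n$ with nonnegative integrable
scalar curvature, finite mass and $C^\gamma_{-(n-2)}$ falloff, such that:
\begin{itemize}
\item[(A)] $\gamma=\frac12$, and $\limsup_{L\to\infty}\cM(L)=+\infty$.
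\item[(B)] $\gamma=\frac13$, the metric is flat, and $\lim_{L\to\infty}\cM(L)=-\infty$.
\item[(C)] $\gamma$ is any given number in $(0,1)$, and $\limsup_{L\to\infty}\cD(L)=+\infty$.
\item[(D)] $\gamma=\frac12$, the metric is flat with mass zero, and $|\cD(L)|\ge1$ on a set of infinite logarithmic measure.
\end{itemize}
The lower bound on $\tau$ is also sharp:
\begin{itemize}
\item[(E)] There is a flat metric on $\R^n$ with $\p^lh=O(|x|^{-\frac{n-2}2-l})$ for all $l\ge0$, such that neither
$\cM(L)$ nor $\cD(L)$ has a limit for most $L$.
\end{itemize}}

\vspace{.2cm}

Some comments on these statements follow.

\begin{remark}
The bound $\tau\le n-2$ is no restriction, since $\tau$ may be decreased. Part (c) is close to the
calculation in \cite{Miao19}, and is included because of (C). By (B), formula \eqref{eq-Miao} is false under
$C^0$ falloff even in Euclidean space, and neither subsequences nor averages in $L$ can restore it.
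\end{remark}

\begin{remark}
The polyhedra in \cite{MP} satisfy $|\p P|=O(r_P^{n-1})$ and $|\cE|=O(r_P^{n-2})$, so $W(P)=O(r_P^{n-2-2\tau})$.
Thus (a) contains \cite[Theorem 1.1]{MP}. The same bound on $W$ holds for every convex polyhedron.
Indeed, $|\p P|$ and $\int_\cE(\pi-\alpha_0)\,d\mu_0$ are multiples of intrinsic volumes, hence monotone under
inclusion of convex bodies \cite{Schneider}. Apply this to $P\cap\mathrm{Cube}_{3r}\subset\mathrm{Cube}_{3r}$ to bound the
part of $W(P)$ in $\{r\le|x|\le2r\}$, and sum over dyadic $r$.
\end{remark}

\begin{remark}\label{rem-harmonic}
If the coordinates $\{x^i\}$ are harmonic near infinity, the proof shows that (b) and (d) hold for every $\gamma>0$.
\end{remark}

\begin{remark}
The proof first shows that, in harmonic coordinates, the lower bound on $R$ controls the first derivatives of $g$ in $L^2$.
Harmonic coordinates and orthonormal frames were used to study mass by Bartnik \cite{Bartnik86}, and the quadratic form in
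\eqref{eq-divY} below is the familiar one from the second variation of mass \cite{BD}. For $n=3$ and $R\ge0$, such $L^2$
bounds were obtained by Miao \cite[Section 3]{Miao21} under \eqref{eq-classical}, and locally by LeFloch \cite{LeFloch} under
a Dini condition. An $L^2$ bound does not control a given face, and in harmonic coordinates the faces are bounded only in
$C^{1,\gamma}$. What we use is that all nonlinear boundary terms in $\cM$ can be written with \emph{tangential} derivatives.
The exponent $\frac12$ is then that of Young's integral \cite{Young}. The exponent $\frac13$ comes from a further
cancellation, much as in the work of Constantin, E and Titi \cite{CET} on Onsager's conjecture.
Example (B) is in the spirit of Eyink's example \cite{Eyink} for that problem, and (E) is an analogue of the examples of
Denisov and Solov'ev \cite{DS} for the ADM integral.
\end{remark}

\section{Calculation in harmonic coordinates}\label{sec-harmonic}

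Throughout, $\p_i=\p/\p x^i$, repeated indices are summed, $\{\ve_i\}$ is the standard basis of $\R^n$, and a dot between vectors is
the Euclidean product. We write $\sqrt g=\sqrt{\det(g_{ij})}$.
In Sections \ref{sec-harmonic}--\ref{sec-cube}, $g$ satisfies the hypotheses of the mass formulae, $|x|$ is large,
and constants may depend on $g$ but not on $P$ or $L$. Except in the proof of (c), we may and do assume $\gamma<1$.

We first find $g$-harmonic functions $y^a=x^a+v^a$ near infinity with $\p v\in C^\gamma_{-\tau}$.
On all of $\R^n$, define $C^\gamma_{-\tau}$ by using $1+|x|$ in place of $|x|$ in \eqref{eq-Holder}.
The singular integral operator $T=\nabla_0\Delta_0^{-1}\dv_0$ is bounded on this space, because $0<\gamma<1$ and $0<\tau<n$.
To see this near a point $x$, let $r=1+|x|$ and split the argument of $T$ with a cutoff on $B_{r/2}(x)$.
The classical H\"older estimate applies to the near part. The image of the far part, and $r$ times its gradient, are bounded by
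a multiple of $\int(1+|z|)^{-\tau}(r+|z|)^{-n}dz\le Cr^{-\tau}$.

Replace $g$ by the metric $g_0+(1-\chi_\rho)h$ on $\R^n$, which changes nothing near infinity.
Multiplication by $A=(\sqrt g\,g^{ij}-\delta^{ij})$ has norm $O(\rho^{-\tau})$ on $C^\gamma_{-\tau}$.
For large $\rho$, the equation $\xi^a=-T\big(A(\ve_a+\xi^a)\big)$ therefore has a solution in $C^\gamma_{-\tau}$.
It is a gradient, $\xi^a=\nabla_0v^a$, and $y^a=x^a+v^a$ is weakly harmonic, hence smooth.

For large $|x|$ the $y^a$ are local coordinates. Define functions $k_{ab}$, $\phi$, $B_{ai}$ and a $g$-orthonormal frame $\{e_a\}$ by
\[
g=(\delta_{ab}+k_{ab})\,dy^ady^b,\qquad \phi=k_{aa},\qquad
e_a=\big((I+k)^{-1/2}\big)_{ab}\,\p_{y^b}=(\delta_{ai}+B_{ai})\,\p_i .
\]
Then $k,B\in C^\gamma_{-\tau}$, and
\be\label{eq-hkB}
h_{ij}=k_{ij}+\p_iv^j+\p_jv^i+O(|x|^{-2\tau}),\qquad B_{ai}=-\tfrac12k_{ai}-\p_av^i+O(|x|^{-2\tau}).
\ee
Let $\cO_l$ denote any term bounded by $C|x|^{-\tau}|\p k|^l$. Since $\p_{y^a}k=\p_ak+\cO_1$, the Christoffel symbols in the
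coordinates $y$ and the equations $\Delta y^a=0$ give
\be\label{eq-omega}
\omega_{cab}:=g(\nabla_{e_c}e_a,e_b)=\tfrac12(\p_ak_{bc}-\p_bk_{ac})+\cO_1,\qquad
\p_ak_{ab}=\tfrac12\p_b\phi+\cO_1 .
\ee
In particular $\dv e_a=\omega_{cac}=\frac14\p_a\phi+\cO_1$. Consider
\[
X=\nabla_{e_a}e_a-(\dv e_a)e_a=-2(\dv e_a)e_a .
\]
By the Ricci identity and \eqref{eq-omega}, with $S=\p_ak_{bc}\,\p_bk_{ac}$,
\[
\dv X=R+\omega_{cab}\,\omega_{bac}-\sum_a(\dv e_a)^2
=R+\tfrac14|\p k|^2-\tfrac14S-\tfrac1{16}|\p\phi|^2+\cO_2 .
\]
To remove $S$, we put
\be\label{eq-Y}
Y^i=\sqrt g\,X^i+\tfrac14Z^i,\qquad Z^a=k_{bc}\,\p_bk_{ac}-k_{ac}\,\p_bk_{bc},
\ee
where $X=X^i\p_i$. As $\p_aZ^a=S-\p_ak_{ac}\,\p_bk_{bc}=S-\frac14|\p\phi|^2+\cO_2$, we obtain
\begin{align}
\p_iY^i&=R\sqrt g+\tfrac14|\p k|^2-\tfrac18|\p\phi|^2+\cO_2,\label{eq-divY}\\
Y^i&=\p_jk_{ij}-\p_i\phi+\cO_1=-\tfrac12\p_i\phi+\cO_1 .\label{eq-Ylin}
\end{align}
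Fix a large $r_1$. For a polyhedron with $r_P>r_1$, let $\Phi(P)=\int_{\p P}Y\cdot\nu_0\,d\sigma_0$, where $\nu_0$ is the outward
Euclidean unit normal.

\begin{lemma}\label{lem-flux}
The limit \eqref{eq-mass} exists in $(-\infty,+\infty]$, and $\Phi(P)\to2c_n\m(g)$ as $r_P\to\infty$. Also,
\be\label{eq-energy}
\int_{P\setminus B_{r_1}}|\p k|^2dx\le4\Phi(P)+C .
\ee
The mass is finite if and only if $R$ and $|\p k|^2$ are integrable near infinity, and then
\be\label{eq-tail}
2c_n\m(g)=\Phi(P)+\int_{\R^n\setminus P}\big(R\sqrt g+\tfrac14|\p k|^2\big)\,dx+O(r_P^{n-2-2\tau}).
\ee
\end{lemma}

\begin{proof}
Let $r$ be large and $\eps=r^{-\tau}$. Let $\eta$ be a cutoff equal to $1$ on $\{r\le|x|\le2r\}$ and supported in
$\{r/2<|x|<4r\}$, with $r|\p\eta|+r^2|\p^2\eta|\le C$.
Multiply \eqref{eq-divY} by $\eta^2(1-\phi)$, integrate by parts, and use \eqref{eq-Ylin}. This gives
\[
\int\eta^2\Big((1-\phi)R\sqrt g+\tfrac14|\p k|^2+\tfrac38|\p\phi|^2\Big)
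\le-\frac12\int\phi\,\Delta_0(\eta^2)+C\eps\int\big(\eta^2|\p k|^2+|\p\eta|^2\big).
\]
The negative part of $R$ is integrable and $\eps r^{n-2}\ge1$. Hence
\be\label{eq-first}
\int\eta^2\big(|R|+|\p k|^2\big)\le C\eps r^{n-2}.
\ee
Multiplying \eqref{eq-divY} by $\eta^2\phi$ instead, we get
\[
\frac12\int\eta^2|\p\phi|^2\le C\eps\int\eta^2\big(|R|+|\p k|^2\big)+C\eps\int\eta|\p\eta|\big(|\p\phi|+\eps|\p k|\big),
\]
so $\int\eta^2|\p\phi|^2\le C\eps^2r^{n-2}$. By \eqref{eq-first}, the same bound holds for $\int\eta^2|\cO_2|$.
Summing over dyadic $r$ and using $2\tau>n-2$,
\be\label{eq-divY2}
\p_iY^i=R\sqrt g+\tfrac14|\p k|^2+f,\qquad\int_{|x|>r}|f|\,dx\le Cr^{n-2-2\tau}.
\ee
Thus the negative part of $\p_iY^i$ is integrable, and
\[
\Lambda=\int_{|x|=r_1}Y\cdot\nu_0\,d\sigma_0+\int_{|x|>r_1}\p_iY^i\,dx\in(-\infty,+\infty]
\]
is defined. The divergence theorem gives all the assertions with $\Lambda$ in place of $2c_n\m(g)$.
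It also shows that $J_r=-\int Y^i\p_i\chi_r\,dx$ tends to $\Lambda$, and that $\int_{|x|>r_1}\chi_r|\p k|^2\le4J_r+C$.

Let $I_r$ be the integral in \eqref{eq-mass}. The term $\p_iv^j+\p_jv^i$ in \eqref{eq-hkB} contributes zero to $I_r$,
by integration by parts. So \eqref{eq-Ylin} gives
\[
|I_r-J_r|\le Cr^{n-2-2\tau}+Cr^{-\tau}\int|\p\chi_r|\,|\p k|\,dx .
\]
A nonnegative function with bounded Hessian satisfies $|\p\chi|^2\le C\chi$. By the Cauchy--Schwarz inequality, the last term is
therefore at most $Cr^{\frac{n-2}2-\tau}(4J_r+C)^{1/2}$. Hence $I_r\to\Lambda$, whether or not $\Lambda$ is finite.
\end{proof}

\section{Calculation on the polyhedral boundary}\label{sec-poly}

We now compare $\Phi(P)$ with $\cM(P)$ and prove (a). On a face $F$, the operators
\[
D_{ij}=\nu_0^i\,\p_j-\nu_0^j\,\p_i
\]
are tangential. If $\bn$ is the outward Euclidean conormal of $\p F$ in $F$, then
\be\label{eq-Stokes}
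\int_FD_{ij}f\,d\sigma_0=\int_{\p F}f\,(\nu_0^i\bn^j-\nu_0^j\bn^i)\,d\mu_0 .
\ee
Along an edge of $F$, let $\nu_0^*$, $\bn^*$ be the corresponding vectors of the adjacent face. Put
$\theta_0=\pi-\alpha_0\in(-\pi,\pi)$ and $w(t)=\cos t\,\nu_0+\sin t\,\bn$. Then
\be\label{eq-rotate}
\nu_0^*=w(\theta_0),\qquad\bn^*=-w'(\theta_0),\qquad\nu_0^*\wedge\bn^*=-\nu_0\wedge\bn .
\ee

\begin{lemma}\label{lem-Young}
Let $U\in C^\gamma_{-\tau}$ be smooth and vector valued, with $\gamma>\frac12$, and let $u$ be one of its components.
Let $\Psi(U,\nu_0)$ be a smooth function of small $U$ and of $\nu_0\in S^{n-1}$, with $\Psi(0,\cdot)=0$. If $r_P$ is large, then
\[
\Big|\int_{\p P}\Psi(U,\nu_0)\,D_{ij}u\,d\sigma_0\Big|\le CW(P).
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be a mollifier supported in the unit ball. For $0\le s\le\frac12$, let
$U_s(x)=\int U(x+s|x|z)\varrho(z)\,dz$, and write $\dot U_s=\p U_s/\p s$.
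Subtracting a constant from $U$ and differentiating the kernel, we find
\[
|U_s|\le C|x|^{-\tau},\qquad|\dot U_s|+|x|\,|\p U_s|\le Cs^{\gamma-1}|x|^{-\tau}.
\]
Let $\Psi_s=\Psi(U_s,\nu_0)$ and $I(s)=\int_{\p P}\Psi_sD_{ij}u_s\,d\sigma_0$. Then $|I(\frac12)|\le CW(P)$. On each face,
\[
\frac{\p}{\p s}\big(\Psi_sD_{ij}u_s\big)=\dot\Psi_s\,D_{ij}u_s-\dot u_s\,D_{ij}\Psi_s+D_{ij}(\Psi_s\dot u_s).
\]
The first two terms are $O(s^{2\gamma-2}|x|^{-2\tau-1})$. By \eqref{eq-Stokes} and \eqref{eq-rotate}, the third
gives an integral over $\cE$ whose integrand is bounded by
\[
|\Psi(U_s,\nu_0)-\Psi(U_s,\nu_0^*)|\,|\dot u_s|\le C|\theta_0|\,s^{\gamma-1}|x|^{-2\tau}.
\]
Thus $|I'(s)|\le Cs^{2\gamma-2}W(P)$, which is integrable since $\gamma>\frac12$.
\end{proof}

Write the outward $g$-unit normal of $F$ in the frame $\{e_a\}$ as $\nu=\nu^ae_a$. Then
\be\label{eq-nu}
(\nu^1,\dots,\nu^n)=\frac{(I+B)\nu_0}{|(I+B)\nu_0|}.
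\ee
This formula extends $\nu$ to a unit vector field near $F$, so $H=\dv\nu=e_a(\nu^a)+\nu^a\dv e_a$. That is,
$g(X,\nu)=-2H+2e_a(\nu^a)$. Define $\Theta$ on $F$ by $\Theta\,d\sigma_0=e_a(\nu^a)\,d\sigma$.
Every vector $V=V^i\p_i$ satisfies $g(V,\nu)\,d\sigma=\sqrt g\,V^i\nu_0^i\,d\sigma_0$, and $Z\cdot\nu_0=k_{bc}D_{ab}k_{ac}$.
Hence \eqref{eq-Y} gives the exact identity
\be\label{eq-exact}
\Phi(P)=-2\int_{\p P}H\,d\sigma+2\int_{\p P}\Theta\,d\sigma_0+\frac14\int_{\p P}k_{bc}D_{ab}k_{ac}\,d\sigma_0 .
\ee
Since $\nu^a\nu^a=1$, we have $e_a(\nu^a)=\nu^b(\nu^be_a-\nu^ae_b)(\nu^a)$. With $e_a=e_a^i\p_i$, this becomes
\be\label{eq-Theta}
\Theta=\sqrt g\;\nu^b\,e_b^i\,e_a^j\,D_{ij}\nu^a .
\ee
By \eqref{eq-nu} and $\sqrt g=\det(I+B)^{-1}$, $\Theta$ is a linear combination of the $D_{ij}B_{ab}$ whose coefficients are
smooth functions of $(B,\nu_0)$. Setting $B=0$ in the coefficients gives $\dv_F(B\nu_0)^\top$, the Euclidean divergence in $F$
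of the tangential part of $B\nu_0$. If $\gamma>\frac12$, Lemma \ref{lem-Young} applies to the difference, and also to the last
term of \eqref{eq-exact}. Therefore
\be\label{eq-flux-edge}
\Phi(P)=-2\int_{\p P}H\,d\sigma+2\int_\cE\big(B\nu_0\cdot\bn+B\nu_0^*\cdot\bn^*\big)\,d\mu_0+O(W(P)).
\ee

It remains to identify the edge term. The number $\pi-\alpha$ has the sign of $\theta_0$. By \eqref{eq-nu}, its absolute
value is the angle between $(I+B)w(0)$ and $(I+B)w(\theta_0)$. So
\[
\pi-\alpha=\int_0^{\theta_0}\frac{|(I+B)w\wedge(I+B)w'|}{|(I+B)w|^2}\,dt
=\int_0^{\theta_0}\Big(1+Bw'\cdot w'-Bw\cdot w+O(|B|^2)\Big)\,dt .
\]
As $Bw'\cdot w'-Bw\cdot w=(Bw\cdot w')'$, we conclude from \eqref{eq-rotate} that
\be\label{eq-angle}
\alpha-\alpha_0=B\nu_0\cdot\bn+B\nu_0^*\cdot\bn^*+O(|\theta_0||x|^{-2\tau}),\qquad
|\alpha-\alpha_0|\le C|\theta_0||x|^{-\tau}.
\ee
Since $d\mu=(1+O(|x|^{-\tau}))\,d\mu_0$, \eqref{eq-flux-edge} and \eqref{eq-angle} give
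\be\label{eq-a}
\Phi(P)=2c_n\cM(P)+O(W(P))\qquad\text{if }\gamma>\tfrac12 .
\ee
With Lemma \ref{lem-flux} and $W(\CL)=O(L^{n-2-2\tau})$, this proves (a).

\section{Calculation on most cubes and on their slices}\label{sec-cube}

Write $\Phi(L)=\Phi(\CL)$, and let
\[
\mathcal R(L)=L^{n-2-2\tau}+L^{-\tau}\int_{\p\CL}|\p k|\,d\sigma_0,\qquad
E(L)=1+\int_{\CL\setminus B_{r_1}}|\p k|^2dx .
\]
The set $\mathcal Z=\{L>r_1:LE'(L)>E(L)^2\}$ has logarithmic measure at most $\int E'/E^2\le1$.
Note that $E'(L)=\int_{\p\CL}|\p k|^2d\sigma_0$. For $L\notin\mathcal Z$, the Cauchy--Schwarz inequality and \eqref{eq-energy} give
\[
\mathcal R(L)\le CL^{\frac{n-2}2-\tau}E(L)\le o(1)\,\big(4\Phi(L)+C\big).
\]
By Lemma \ref{lem-flux}, any quantity of the form $\Phi(L)+O(\mathcal R(L))$ thus tends to $2c_n\m(g)$ for most $L$,
even if the mass is infinite. So (b) follows once we show
\be\label{eq-b}
\Phi(L)=2c_n\cM(L)+O(\mathcal R(L))\qquad\text{if }\gamma>\tfrac13 .
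\ee

All faces are treated alike, so take $F\subset\{x^n=L\}$. Let $p,q,r$ range over $1,\dots,n-1$, and let $v^c_p=\p_pv^c$.
In the coordinates $y$, the face is the immersion $x+v$ and the metric along it is $I+k$.
Hence $\nu^a$, $d\sigma/d\sigma_0$, and the components of the tangent vectors $\nu^be_a-\nu^ae_b$ in the basis $\{\p_p\}$ are
smooth functions of $k$ and $(v^c_p)$ alone. It follows that
\be\label{eq-Theta2}
\Theta=a^p_{cd}\,\p_pk_{cd}+b^{pq}_c\,\p_p\p_qv^c ,
\ee
where $a^p_{cd}$ and $b^{pq}_c=b^{qp}_c$ are universal smooth functions of $(k,(v^c_p))$.
This identity holds for any $k$ and $v$ with $k$, $\p v$ small; it does not use harmonicity.

Evaluating the coefficients in \eqref{eq-Theta2} at $(0,0)$ gives the linearization of $\Theta$. By Section \ref{sec-poly}, this is
$\dv_F(B\nu_0)^\top$ with $B$ replaced by its linear part in \eqref{eq-hkB}. By \eqref{eq-angle}, its integral over $\p\CL$
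is $\int_\cE(\alpha-\frac\pi2)\,d\mu+O(L^{n-2-2\tau})$. The term $(a-a(0,0))\p k$ and the last term of \eqref{eq-exact} contribute
$O(\mathcal R(L))$. Thus, with $\tilde b=b-b(0,0)$, \eqref{eq-b} reduces to
\be\label{eq-claim}
\int_F\tilde b^{pq}_c\,\p_p\p_qv^c\,d\sigma_0=O(\mathcal R(L)).
\ee

Vary $v$ with velocity $\dot v$, keeping $k$ fixed. The derivative of the integrand in \eqref{eq-claim} is
\be\label{eq-variation}
\begin{split}
&\p_q\big(\tilde b^{pq}_c\,\p_p\dot v^c\big)-\frac{\p b^{pq}_c}{\p k_{ab}}\,\p_qk_{ab}\,\p_p\dot v^c\\
&\qquad+\p_r\big(\dot v^d\,\Omega^{rpq}_{dc}\,\p_p\p_qv^c\big)-\dot v^d\,\p_r\big(\Omega^{rpq}_{dc}\,\p_p\p_qv^c\big),
\end{split}
\ee
where $\Omega^{rpq}_{dc}=\p b^{pq}_c/\p v^d_r-\p b^{rq}_d/\p v^c_p$. We claim that the third derivatives cancel:
\be\label{eq-null}
\Omega^{rpq}_{dc}\,\p_r\p_p\p_qv^c=0 .
\ee
This is an algebraic property of the function $\Omega$, so it suffices to check it for constant $k$.
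Then the metric is flat and the frame is parallel, so $\Theta\,d\sigma_0=H\,d\sigma$.
For compactly supported $\dot v$, the first variation of $\int H\,d\sigma$ in flat space is
$\int(H^2-|\mathrm{II}|^2)\,g(\dot v,\nu)\,d\sigma$, where $\mathrm{II}$ is the second fundamental form.
Comparing with \eqref{eq-variation}, we see that $\p_r(\Omega^{rpq}_{dc}\p_p\p_qv^c)$ vanishes at any point where all
$\p_p\p_qv^c$ vanish. The first and third derivatives of $v$ at such a point are arbitrary, and \eqref{eq-null} follows.

For $0\le s\le\frac12$, let $v_s$ be the mollification of $v$ in the hyperplane $\{x^n=L\}$ with an even kernel of radius $sL$.
We do not mollify $k$. With $\eps=L^{-\tau}$ and $\dot v_s=\p v_s/\p s$,
\[
|\p v_s|\le C\eps,\qquad L|\p^2v_s|+|\p\dot v_s|\le C\eps s^{\gamma-1},\qquad|\dot v_s|\le C\eps Ls^\gamma
\]
on $F$. The last bound uses that the kernel has zero first moment.
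Let $I(s)$ be the integral in \eqref{eq-claim} with $v_s$ in place of $v$. Since $|\tilde b|\le C\eps$, we have
$|I(\frac12)|\le C\eps^2L^{n-2}$. By \eqref{eq-variation} and \eqref{eq-null},
\begin{align*}
|I'(s)|&\le C\int_{\p F}\big(\eps|\p\dot v_s|+|\dot v_s||\p^2v_s|\big)
+C\int_F\Big(|\p k||\p\dot v_s|+|\dot v_s||\p^2v_s|\big(|\p k|+|\p^2v_s|\big)\Big)\\
&\le Cs^{\gamma-1}\mathcal R(L)+Cs^{3\gamma-2}\eps^3L^{n-2}.
\end{align*}
This is integrable in $s$ when $\gamma>\frac13$. We have proved \eqref{eq-claim}, and hence (b).

Next we compare $\cD(L)$ with $\cM(L)$. The linear terms match as in \cite{Miao19}.
On the edge $x^i=x^j=L$, the turning angle of $C^{(ij)}_t$ is $\frac\pi2+h_{ij}+O(L^{-2\tau})$, while
$\alpha-\frac\pi2=-h_{ij}+O(L^{-2\tau})$ by \eqref{eq-angle} and \eqref{eq-hkB}. The other edges follow by reflection.
So the angle terms of $\cD(L)$ and $\cM(L)$ differ by $O(L^{n-2-2\tau})$.

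On $F\subset\{x^n=L\}$, the face terms have the densities $H\,d\sigma/d\sigma_0$ and $\sum_p\kappa^{(pn)}\sqrt{g_{pp}}$.
Each is a linear combination of the components $\Gamma^l_{pq}$ of $\nabla_{\p_p}\p_q$, $p,q<n$, with coefficients smooth in $h$.
Each reduces to $-\sum_p\Gamma^n_{pp}$ when $h=0$ in the coefficients. Their difference is therefore
\be\label{eq-diff}
\Psi^{pq}_l(h)\,\Gamma^l_{pq},\qquad\text{with $\Psi^{pq}_l$ smooth and }\Psi^{pq}_l(0)=0 .
\ee
If $\gamma=1$, this is $O(L^{-2\tau-1})$. Then $\cD(L)=\cM(L)+O(L^{n-2-2\tau})$, and (c) follows from (a).

In general, $\nabla_{\p_p}\p_q=\big(\p_p\p_qv^a+O(|\p k|)\big)\p_{y^a}$, and $h$ is a smooth function of $U=(k,\p v)$ that vanishes at $0$.
Up to $O(L^{-\tau}|\p k|)$, \eqref{eq-diff} is thus a sum of terms $\Psi(U)D_{np}(\p_qv^a)$ with $\Psi(0)=0$.
If $\gamma>\frac12$, Lemma \ref{lem-Young} applies to these, after multiplying $\Psi$ by a cutoff in $\nu_0$ that singles out $F$.
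Hence $\cD(L)=\cM(L)+O(\mathcal R(L))$, and (d) follows from \eqref{eq-b}.

If the $x^i$ are harmonic, we may take $v=0$. The terms with $\p^2v$ are then absent, which justifies Remark \ref{rem-harmonic}.

\section{Examples at the critical exponents}\label{sec-examples}

The examples are assembled from \emph{blocks}. A block is a smooth metric $\hat g$ on $\R^n$ with $\hat g-g_0$ supported in the shell
$\mathcal S=\{\frac12<\max_i|x^i|<3\}$. We place the $j$-th block, for $j$ large, at a scale $\ell_j$ by setting
\[
h(x)=\sum_j(\hat g_j-g_0)(x/\ell_j).
\]
We take $\ell_j=10^j$ except in (B). The supports will be disjoint. So the $j$-th block adds
$\ell_j^{n-2}\hat\cM(L/\ell_j)$ to $\cM(L)$ and $\ell_j^{n-2}\hat\cD(L/\ell_j)$ to $\cD(L)$, where the hats refer to $\hat g_j$.

In (A)--(D), a block depends on a small $\eps$ and a large integer $N$, and $\|\hat g-g_0\|_{C^\gamma}\le C\eps$ for all large $N$.
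For each $j$ we choose first $\eps\le\ell_j^{-n}$ and then $N$. This makes $h\in C^\gamma_{-n}$, so the blocks do not contribute
to \eqref{eq-mass}. The positive constants $c,C$ below do not depend on $j$, $\eps$ or $N$.

Write $x=(x',x^n)$ and $K=\{|x'|\le\frac14,\ \frac34\le x^n\le\frac52\}$. Fix cutoffs with values in $[0,1]$:
$\eta(x')$, supported in $\{|x'|<\frac14\}$ and equal to $1$ on $\{|x'|\le\frac18\}$; $\zeta$, supported in $(\frac34,\frac52)$ and
equal to $1$ on $[1,2]$; and $\zeta_0$, supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$.
The set $K$ meets $\p\CL$ only inside the top face $x^n=L$. We use two standard facts.
\begin{itemize}
\item If $0<\gamma<1$, $\lambda_{l+1}\ge2\lambda_l\ge2$ and $|f_l|+\lambda_l^{-1}|\p f_l|\le\lambda_l^{-\gamma}$, then
$\|\sum_{l\le N}f_l\|_{C^\gamma}\le C$.
\item If $a$ is Lipschitz with compact support and $w$ is a trigonometric polynomial with mean $\langle w\rangle$, then
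$\int a(x')w(\lambda x')\,dx'=\langle w\rangle\int a\,dx'+O(\lambda^{-1})$.
\end{itemize}

\subsection*{Example (B)}
Let $\hat g$ be the pullback of $g_0$ by $x\mapsto x+\zeta(x^n)u(x')\ve_n$, with $u$ small and supported in $\{|x'|<\frac14\}$.
The top face of $\CL$ is mapped to the graph of $L+zu$, where $z=\zeta(L)$. For the graph of a function $u$,
\be\label{eq-graph}
-H\,d\sigma=\Big(\Delta_0u-\frac{\p_pu\,\p_qu\,\p_p\p_qu}{1+|\p u|^2}\Big)\,dx' .
\ee
Integrating by parts, $c_n\hat\cM(L)=Q(zu)$, where
\[
Q(u)=\int f(\p u)\,\Delta_0u\,dx',\qquad f(\xi)=\tfrac12\log(1+|\xi|^2).
\]
Let $w=\cos x^1+\cos x^2+\cos(x^1+x^2)$. Then $\langle\Delta_0w\rangle=\langle\p_pw\,\Delta_0w\rangle=0$, and
\[
\langle|\p w|^2\Delta_0w\rangle=2\langle(\p_1w)^2\p_2^2w\rangle=-1 .
\]
Define $u_0=0$ and $u_{N+1}=u_N+\eps\lambda^{-4/3}\eta(x')\,w(\lambda x')$, where $\lambda=\lambda_{N+1}\ge2\lambda_N$ is to be
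chosen and $\lambda_0=1$. Then $\|u_N\|_{C^{1,1/3}}\le C\eps$. As $\lambda\to\infty$ with $u_N$ fixed,
\begin{align*}
\p(u_{N+1}-u_N)&=\eps\lambda^{-1/3}\eta\,(\p w)(\lambda x')+O(\lambda^{-4/3}),\\
\Delta_0(u_{N+1}-u_N)&=\eps\lambda^{2/3}\eta\,(\Delta_0w)(\lambda x')+O(\lambda^{-1/3}).
\end{align*}
Expand $f$ to second order at $z\p u_N$. The terms of order $\lambda^{2/3}$ and $\lambda^{1/3}$ oscillate with mean zero.
So, uniformly in $z\in[0,1]$,
\[
Q(zu_{N+1})-Q(zu_N)\longrightarrow\frac{(z\eps)^3}2\,\langle\p_pw\,\p_qw\,\Delta_0w\rangle
\int\eta^3\,\frac{\p^2f}{\p\xi_p\p\xi_q}(z\p u_N)\,dx' .
\]
The Hessian of $f$ at $0$ is the identity, so this limit is at most $-c(z\eps)^3$.
Choosing each $\lambda_{N+1}$ large enough, we get $Q(zu_N)\le\eps-cN(z\eps)^3$ for all $N$ and $z$.

Take $\ell_j=2^j$, and reflect the blocks with odd $j$ in $\{x^n=0\}$; the supports are then disjoint.
Each $\p\CL$ meets at most three blocks, and each block adds at most $1$ to $\cM(L)$. If $N$ is large, the $j$-th block adds at most $-j$
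when $2^j\le L\le2^{j+1}$. This proves (B).

\subsection*{Example (D)}
Let $\hat g$ be the pullback of $g_0$ by $x\mapsto x+u(x)\ve_2$, with $u$ small and supported in $K$.
By the Gauss--Bonnet theorem, the angle defect of a slice is its total curvature. The slices parallel to $\ve_2$ are flat.
Any other slice, in the directions $i,j$, is a graph whose curvature form is
\[
-d\big(\psi(\p_iu,\p_ju)\,d(\p_iu)\big),\qquad\psi(a,b)=\int_0^b(1+a^2+s^2)^{-3/2}ds .
\]
By Stokes' theorem,
\be\label{eq-Dgraph}
c_n\hat\cD(L)=\sum_{p\ne2,n}\int_{x^n=L}\psi(\p_pu,\p_nu)\,\p_p^2u\,dx' .
\ee
Define $u_0=0$ and $u_{N+1}=u_N+\eps\lambda^{-3/2}\eta(x')\zeta(x^n)\cos\lambda x^1\cos\lambda x^n$, with $\lambda=\lambda_{N+1}$ as
before. Then $\|u_N\|_{C^{1,1/2}}\le C\eps$. Let $\eps^2T_N(L)$ be the value of \eqref{eq-Dgraph} for $u_N$.
As $\lambda\to\infty$, the terms with $p\ne1$ change by $o(1)$. In the term $p=1$ we expand $\psi$ to first order. The only
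oscillating product with nonzero mean is that of the increments of $\p_nu$ and $\p_1^2u$. So, uniformly for $L\in[1,2]$,
\[
T_{N+1}(L)=T_N(L)+b_N(L)\sin2\lambda L+o(1),
\]
where
\[
b_N(L)=\frac14\int_{x^n=L}\eta^2\big(1+(\p_1u_N)^2+(\p_nu_N)^2\big)^{-3/2}dx'\in[c,C].
\]
Integrating over $[1,2]$,
\begin{align*}
\int T_{N+1}^2&=\int T_N^2+\frac12\int b_N^2+o(1),\\
\int T_{N+1}^4&=\int T_N^4+3\int T_N^2b_N^2+\frac38\int b_N^4+o(1).
\end{align*}
Choosing each $\lambda_{N+1}$ large enough, we get $cN\le\int T_N^2\le CN$ and $\int T_N^4\le CN^2$.
By the Cauchy--Schwarz inequality, the set where $T_N^2\ge\frac12\int T_N^2$ has measure at least
$(\int T_N^2)^2/(4\int T_N^4)\ge c$. For large $N$ we have $|\hat\cD|\ge1$ on this set.
Each block thus contributes logarithmic measure at least $c$ to $\{|\cD|\ge1\}$, and (D) follows.

\subsection*{Example (E)}
Taking $u=\eps\,\eta(x')\zeta(x^n)x^n$ in \eqref{eq-Dgraph} gives $\hat\cD\le-c\eps^2$ on $(1,2)$.
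For $\cM$, let $u\not\equiv0$ be a smooth function of $x''=(x^2,\dots,x^{n-1})$ supported in $\{|x''|<\frac14\}$, and pull back $g_0$ by
\[
x\mapsto z=x+\eps\,\zeta(x^1)\zeta(x^n)u(x'')(\ve_1+\ve_n).
\]
Let $1<L<2$. The face $x^n=L$ becomes a graph, of size $O(\eps)$ in $C^2$, over a region bounded on one side by
$z^1=L+\eps u(z'')$. Near this side the graph is $z^n=L+\eps u(z'')$, and near the other sides it is $z^n=L$.
By \eqref{eq-graph} and the divergence theorem, $-\int H\,d\sigma=-\eps^2\int|\p u|^2dx''+O(\eps^3)$ on this face.
The face $x^1=L$ gives the same. On their common edge, $\alpha-\frac\pi2=\eps^2|\p u|^2+O(\eps^3)$. Hence
\[
c_n\hat\cM(L)=-\eps^2\int|\p u|^2dx''+O(\eps^3).
\]
Use the two kinds of blocks alternately, with $\eps=\ell_j^{-(n-2)/2}$. Then each of $\cM$ and $\cD$ is at most $-c$ on
infinitely many of the intervals $(\ell_j,2\ell_j)$, and both vanish on all the intervals $(3\ell_j,4\ell_j)$. This proves (E).

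\subsection*{Making the scalar curvature positive}
The blocks for (A) and (C) are not flat. They will be supported in $K$ and satisfy, for all large $N$,
\be\label{eq-rho}
|\p\hat g|+|R_{\hat g}|\le\rho(x^n),\qquad\int\rho\,dx^n\le C\eps ,
\ee
for some $\rho\in C_c^\infty(0,3)$. We correct them conformally.
Let $\varphi_0=1+(1+|x|^2)^{(2-n)/2}$, so that $\Delta_0\varphi_0<0$. On $\mathcal S$, the function $\varphi_0(\ell_jx)$ has
$C^2$ norm at most $C$ and Laplacian at most $-\delta_j$, for some $\delta_j>0$.
Fix a cutoff $\chi_K\ge0$ supported in $\mathcal S$ and equal to $1$ near $K$. Put
\[
\hat\varphi(x)=\varphi_0(\ell_jx)-A\,\chi_K(x)\int_0^{x^n}(x^n-s)\rho(s)\,ds .
\]
The added term has $C^1$ norm at most $CA\eps$. Suppose $A\eps$ is small. Then
\begin{align*}
\Delta_{\hat g}\hat\varphi-\tfrac{n-2}{4(n-1)}R_{\hat g}\,\hat\varphi&\le-\delta_j+C\eps+(C-\tfrac12A)\rho&&\text{on }K,\\
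\Delta_{\hat g}\hat\varphi-\tfrac{n-2}{4(n-1)}R_{\hat g}\,\hat\varphi&=\Delta_0\hat\varphi\le-\delta_j+CA\eps&&\text{on }\mathcal S\setminus K .
\end{align*}
Both are negative if $A$ is a large fixed constant and $\eps$ is small compared with $\delta_j$.

Let $\varphi(x)=\hat\varphi(x/\ell_j)$ on each $\ell_j\mathcal S$, and $\varphi=\varphi_0$ elsewhere.
Then $g=\varphi^{4/(n-2)}(g_0+h)$ has positive scalar curvature, and it differs from $\varphi_0^{4/(n-2)}g_0$ by a term in
$C^\gamma_{-n}$. So $g$ has $C^\gamma_{-(n-2)}$ falloff and finite mass, and $R$ is integrable by Lemma \ref{lem-flux}.
Conformal changes preserve angles, and $\hat\varphi\ge\frac12$, $\|\hat\varphi\|_{C^1(\mathcal S)}\le C$.
The transformation laws of $H$ and $\kappa$ therefore give, for the metric $g$,
\be\label{eq-conformal}
c_n\ell_j^{2-n}\cM(\ell_j)=-\int_{x^n=1}\hat\varphi^2H_{\hat g}\,d\sigma_{\hat g}+O(1),\qquad
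\ell_j^{2-n}\cD(\ell_j)=\hat\cD(1)+O(1).
\ee
It remains to find blocks for which these expressions tend to $+\infty$ as $N\to\infty$, with $\eps$ fixed.

We use metrics of Weyl form. For a small function $V$, let
\[
G_V=e^{-2V}\big((dx^1)^2+(dx^n)^2\big)+e^{2V}(dx^2)^2+\sum_{2<i<n}(dx^i)^2 .
\]
For bounded $q_i$, the diagonal metric $\sum_ie^{2q_i}(dx^i)^2$ has scalar curvature
$-2\sum_{i\ne l}e^{-2q_i}\p_i^2q_l+O(|\p q|^2)$. For $G_V$ the terms with $i=1$ cancel, and so do those with $i=n$. Thus
\be\label{eq-RG}
|R_{G_V}|\le C\Big(|\p V|^2+\sum_{1<i<n}|\p_i^2V|\Big).
\ee
From now on $t=x^n-1$.

\subsection*{Example (C)}
Let $\hat g=G_V$ with $V=\eta(x')\big(\eps\zeta_0(t)-Nt\,\zeta_0(e^Nt)\big)$.
As $N\to\infty$, the function $Nt\,\zeta_0(e^Nt)$ tends to $0$ in $C^\gamma$ and in $W^{1,2}$.
So $\|\hat g-g_0\|_{C^\gamma}\le C\eps$ for large $N$, and \eqref{eq-rho} follows from \eqref{eq-RG}.
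On the face $x^n=1$,
\[
\kappa^{(1n)}ds=-\p_nV\,dx^1,\qquad\kappa^{(2n)}ds=e^{2V}\p_nV\,dx^2,
\]
and the other geodesic curvatures vanish. Hence
\[
c_n\hat\cD(1)=N\int\eta\,(e^{2\eps\eta}-1)\,dx'\longrightarrow+\infty ,
\]
which proves (C).

\subsection*{Example (A)}
Here we corrugate the face and let $V$ oscillate in step with it. Put $\eta_0(x')=\eta(4x')$ and
\begin{gather*}
\vartheta(x^1)=\eps\sum_{l=1}^N2^{-l/2}\sin2^lx^1,\qquad\bar u(x^1)=\int_0^{x^1}\tan\vartheta(s)\,ds,\\
u(x)=\eta(x')\zeta_0(t)\int\bar u(x^1+ts)\varrho(s)\,ds,\\
f(x)=N^{-2/3}\eta_0(x')\sum_{l=1}^N2^{-l/2}\zeta_0(2^lt)\cos2^lx^1 ,
\end{gather*}
where $\varrho$ is a mollifier on $\R$. Since $\|\bar u'\|_{C^{1/2}}\le C\eps$, we have
$\|u\|_{C^{1,1/2}}\le C\eps$ and $|\p^2u|\le C\eps|t|^{-1/2}$. Also,
\[
\|f\|_{C^{1/2}}+\sum_{1<i<n}|\p_i^2f|\le CN^{-2/3},\qquad|\p f|^2\le CN^{-4/3}\min\{|t|^{-1},2^N\}.
\]
Let $\Xi(x)=x+u(x)\ve_n$, define $V$ by $e^{V\circ\Xi}=1+f$, and set $\hat g=\Xi^*G_V$.
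Near the support of $f$, $u$ depends only on $x^1$ and $x^n$, so there $\Xi$ preserves the fields $\p_i$ with $1<i<n$. By \eqref{eq-RG},
\[
\int\sup_{x'}\big(|\p\hat g|+|R_{\hat g}|\big)\,dt\le C\big(\eps+N^{-1/3}\big).
\]
Thus \eqref{eq-rho} and $\|\hat g-g_0\|_{C^{1/2}}\le C\eps$ hold for large $N$.

The map $\Xi$ takes the face $x^n=1$ to the graph of $1+U$, where $U=\eta\bar u$. Let $H_0$, $d\sigma_0$, $\nu_0$ be the
Euclidean data of this graph. Near the support of $V$, $\nu_0$ lies in the span of $\ve_1,\ve_n$.
There the $G_V$-unit normal is $e^V\nu_0$ and the volume density is $e^{-V}$. It follows that $H=e^VH_0$ and
$d\sigma=d\sigma_0$, while $H_0\,d\sigma_0=-\vartheta'dx'$ by \eqref{eq-graph}. So, on the whole face,
\be\label{eq-split}
-H_{\hat g}\,d\sigma_{\hat g}=-H_0\,d\sigma_0+f\vartheta'\,dx' .
\ee
All second derivatives of $U$ except $\p_1^2U$ are bounded independently of $N$. With $b=(1+\sum_{1<q<n}(\p_qU)^2)^{1/2}$,
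\eqref{eq-graph} then reads
\[
-H_0\,d\sigma_0=\Big(\p_1\big[b\arctan(\p_1U/b)\big]+O(1)\Big)\,dx' .
\]
The bracket is bounded and compactly supported, so $\int\hat\varphi^2H_0\,d\sigma_0=O(1)$.
For the last term of \eqref{eq-split}, we use
\[
\int\hat\varphi^2\eta_0\cos2^lx^1\cos2^mx^1\,dx'=\frac{\delta_{lm}}2\int\hat\varphi^2\eta_0\,dx'+O(2^{-\max\{l,m\}}).
\]
Multiplying by $\eps N^{-2/3}2^{(m-l)/2}$ and summing over $l,m\le N$,
\[
\int_{x^n=1}\hat\varphi^2f\vartheta'\,dx'\ge\eps N^{-2/3}(cN-C)\longrightarrow+\infty .
\]
By \eqref{eq-conformal}, this proves (A).

\section{Relation to the formulae in \cite{Miao19} and \cite{MP}}

In \cite{Miao19,MP}, the limit of $\cM$ is found by showing that $\cM$ and the ADM integral over the same boundary differ by $o(1)$.
Under H\"older falloff this is no longer true. In Example (C), the ADM integrand on the top face of the rescaled $j$-th block is
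\[
\sum_{p<n}(\p_pg_{np}-\p_ng_{pp})=4N\hat\varphi^{4/(n-2)}\eta\sinh(2\eps\eta)+O(1),
\]
and it is bounded on the other faces. So for every $\gamma\in(\frac12,1)$ there is a metric with $R>0$ and finite mass
whose ADM integrals over $\p\CL$ are unbounded, although $\cM(L)\to\m(g)$ by (a).

The calculation also identifies the remainder. If $\gamma>\frac12$ and the mass is finite, \eqref{eq-tail} and \eqref{eq-a} give
\be\label{eq-remainder}
\m(g)=\cM(P)+\frac1{2c_n}\int_{\R^n\setminus P}\Big(R\sqrt g+\frac14|\p k|^2\Big)\,dx+O\big(W(P)+r_P^{n-2-2\tau}\big).
\ee
Under \eqref{eq-classical}, interior Schauder estimates give $\p^2v=O(|x|^{-\tau-1})$, hence $\p k=O(|x|^{-\tau-1})$.
For $n=3$ and $\frac12<\tau\le1$, \eqref{eq-remainder} then becomes
\[
\m(g)=\cM(L)+\frac1{16\pi}\int_{\R^3\setminus\CL}R\,dV_g+O(L^{1-2\tau}),
\]
and the same holds with $\cD(L)$ in place of $\cM(L)$. These are the two formulae of \cite{Miao19}.
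The error $O(L^{1-2\tau})$ stated there should be read modulo the integral of $R$ outside the cube. This integral tends to zero, but
integrability alone gives no rate for it.

\end{document}
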